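\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A short proof of Auslander-Reiten duality]{A short proof of
Auslander-Reiten duality for Grothendieck abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\oHom}{\operatorname{\overline{Hom}}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
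\def\A{\mathcal A}
\def\C{\mathcal C}

\begin{document}

\begin{abstract}
  Krause's Auslander-Reiten formula for a finitely presented object in
  a Grothendieck abelian category is proved by two applications of
  Zorn's lemma. The translate is obtained as a maximal subobject of an
  injective object to which a certain element extends. Neither flat
  covers nor triangulated categories are used, and the category need
  not be locally finitely presented.
\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated module $C$ over an artin algebra $\Lambda$,
the formula
\[D\Ext^1_\Lambda(C,-)\cong\oHom_\Lambda(-,D\Tr C)\]
of Auslander and Reiten \cite{AR1975} says that the dual of
$\Ext^1_\Lambda(C,-)$ is representable modulo injectives. Auslander
extended this to finitely presented modules over any ring
\cite{Au1978}. In both cases the representing object is built from a
projective presentation of $C$.

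Krause showed that projective objects can be dispensed with: the
formula holds in every locally finitely presented Grothendieck abelian
category \cite{Kr2019}. His proof embeds the category into a functor
category, applies the flat cover theorem of Bican, El Bashir, and
Enochs \cite{BEE2001}, shows that the terms of a certain minimal flat
presentation are injective, and concludes with a duality for
effaceable functors. A footnote indicates a second route, through
Brown representability for the homotopy category of complexes of
injectives. Question~(1) at the end of \cite{Kr2019} asks for a
construction that avoids flat covers.

Recently, Martsinkovsky and Torrecillas Jover gave such a construction
for $k$-linear Grothendieck categories, provided that $\Hom(C,-)$ has
a copresentation by exact functors that preserve colimits
\cite[Theorems~6.17 and 6.22]{MT2026}. They answer Krause's question
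for comodule categories and leave open in which categories these
copresentations exist.

The purpose of this note is to give a direct proof that works in every
Grothendieck abelian category $\A$. Let $\oHom_\A(X,Y)$ be the
quotient of $\Hom_\A(X,Y)$ by the morphisms that factor through an
injective object. These groups define the \emph{stable category}
$\overline\A$.\footnote{In \cite{Kr2019} one divides out the morphisms
  $\phi\colon X\to Y$ with $\Ext^1_\A(-,\phi)=0$. These are the same
  morphisms, as one sees by pushing out along $\phi$ an embedding of
  $X$ into an injective object.}

\begin{thm}\label{th:intro}
  Let $C$ be a finitely presented object of a Grothendieck abelian
  category $\A$, and let $I$ be an injective module over
  $\Gamma=\End_\A(C)$. Then there is an object $\tau_C(I)$ together
  with an isomorphism of functors
\begin{equation}\label{eq:AR}
\Hom_\Gamma(\Ext^1_\A(C,-),I)\cong\oHom_\A(-,\tau_C(I)).
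\end{equation}
\end{thm}

This is proved in Theorem~\ref{th:main}, where $C$ is replaced by any
set of finitely presented objects. For locally finitely presented $\A$
one recovers Theorems~1.1 and 2.9 of \cite{Kr2019}.

The argument takes place in $\A$ and uses three properties of the
functor $H$ on the left of \eqref{eq:AR}: it is half exact, it vanishes
on injectives, and it takes directed unions to limits. We assemble the
elements of $H$ on the quotients of a generator into one element
$s\in H(S)$, embed $S$ into an injective object, and extend $s$ to a
subobject that is as large as possible. This subobject is $\tau_C(I)$.
The only existence theorem about $\A$ that we quote is that it has
enough injectives. Like Krause's construction, ours depends on choices
and gives no closed formula comparable to $D\Tr C$.

Two classical ideas enter. The pair $(S,s)$ and the search for a
universal element come from Brown's representability theorem
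\cite{Br1962}; see also \cite{Ne1996}. A version of Brown's theorem
for stable categories, with an application to modules over artinian
rings, is due to J{\o}rgensen \cite{Jo1999}. In place of Brown's
iteration we use two maximal choices, patterned on the construction of
injective envelopes by Eckmann and Schopf \cite{ES1953}. No result
from these papers is needed.

The note has two parts. The first one represents any functor with the
three properties above. The second one checks these properties for $H$,
and ends with a consequence and an example.

\section{Representability of half exact functors}

In this section we give a criterion for a functor to be representable
in the stable category (Proposition~\ref{pr:rep}).

Throughout, $\A$ is a Grothendieck abelian category with a generator
$G$. Thus the subobjects of an object form a set, intersection with a
subobject commutes with directed unions, and every object embeds into
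an injective object \cite[Chap.~I]{Gr1957}.

\subsection*{Half exact functors}

Let $H\colon\A^\op\to\Ab$ be an additive functor. For $x\in H(X)$ and
$\phi\colon U\to X$ we write $\phi^*x=H(\phi)(x)$, or $x|_U$ when
$\phi$ is the inclusion of a subobject. The functor is \emph{half
  exact} if
\[H(X/U)\lto H(X)\lto H(U)\]
is exact for all $U\subseteq X$. We call it \emph{continuous} if
restriction gives a bijection
\[H(X)\xto{\ \sim\ }\varprojlim H(X_i)\]
whenever $X$ is the directed union of subobjects $X_i$. A continuous
functor takes coproducts to products, because a coproduct is the
directed union of its finite partial sums.

\subsection*{A maximal pair}

Suppose that $H$ is half exact and continuous. By a \emph{pair}
$(X,x)$ we mean an object $X$ with an element $x\in H(X)$. A pair
$(Y,y)$ \emph{extends} $(X,x)$ if $X\subseteq Y$ and $y|_X=x$.

Form the coproduct
\[S=\coprod_{(B,b)}B\]
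over all pairs $(B,b)$ in which $B$ is a quotient of $G$, and let
$s\in H(S)$ be the element with components $b$. Embed $S$ into an
injective object $E$. Consider the set of pairs $(X,x)$ with
$S\subseteq X\subseteq E$ and $x|_S=s$, ordered by extension. By
continuity every chain has an upper bound, so Zorn's lemma provides a
maximal element
\[(T,t).\]
Since $(T,t)$ extends $(S,s)$, it has the following property.
\begin{equation}\label{eq:small}
\text{If $B$ is a quotient of $G$ and $b\in H(B)$, then $b=\beta^*t$
for some $\beta\colon B\to T$.}
\end{equation}

The next lemma is the main step. The object $P$ in it is arbitrary and
need not lie in $E$.

\begin{lem}\label{le:split}
  If a pair $(P,p)$ extends $(T,t)$, then the inclusion $T\to P$ has a
  retraction $\pi\colon P\to T$ such that $\pi^*t=p$.
\end{lem}
\begin{proof}
  The subobjects $N\subseteq P$ satisfying
  \[N\cap T=0\qquad\text{and}\qquad p|_N=0\]
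  include $0$ and are closed under directed unions, since $H$ is
  continuous. Choose a maximal one, and let $\pi\colon P\to Q=P/N$ be
  the projection. Half exactness gives $q\in H(Q)$ with $\pi^*q=p$. We
  view $T$ as a subobject of $Q$ via $\pi$, so that $(Q,q)$ extends
  $(T,t)$. It suffices to show that $Q=T$.

  For a subobject $U\subseteq Q$ we have
\begin{equation}\label{eq:max}
U\cap T=0\quad\text{and}\quad q|_U=0\qquad\implies\qquad U=0,
\end{equation}
  because in that case $\pi^{-1}(U)$ contains $N$ and satisfies the two
  conditions imposed on $N$.

  As $E$ is injective, the inclusion $T\to E$ extends to
  $\varepsilon\colon Q\to E$. We claim that $\Ker\varepsilon=0$. Let
  $B$ be the image of a morphism $G\to\Ker\varepsilon$, with inclusion
  $\iota\colon B\to Q$. Note that $B\cap T=0$, since $\varepsilon$ is
  a monomorphism on $T$. By \eqref{eq:small} there is
  $\beta\colon B\to T$ with $\beta^*t=q|_B$. Regard $\beta$ as a
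  morphism into $Q$ and set
  \[\gamma=\iota-\beta\colon B\lto Q.\]
  Then $\gamma^*q=0$. Moreover, $\gamma$ and $\iota$ have the same
  composite with $Q\to Q/T$, and this composite is a monomorphism.
  Hence $\gamma$ is a monomorphism and $\Im\gamma\cap T=0$. Now
  \eqref{eq:max} yields $B\cong\Im\gamma=0$. The claim follows because
  $G$ is a generator.

  Thus $\varepsilon$ identifies $(Q,q)$ with a pair inside $E$ that
  extends $(T,t)$. The maximality of $(T,t)$ forces $Q=T$.
\end{proof}

\subsection*{Representability}

We now show that $t$ is a universal element.

\begin{prop}\label{pr:rep}
  Let $H\colon\A^\op\to\Ab$ be an additive functor that is half exact,
  continuous, and zero on injective objects. For the pair $(T,t)$
  constructed above, the assignment $\phi\mapsto\phi^*t$ induces an
  isomorphism
  \[\oHom_\A(-,T)\xto{\ \sim\ }H.\]
\end{prop}
\begin{proof}
  The map $\Hom_\A(X,T)\to H(X)$ is additive and natural in $X$. It
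  annihilates the morphisms that factor through an injective object,
  since $H$ vanishes on such objects.

  Let $x\in H(X)$. The pair $(T\oplus X,(t,x))$ extends $(T,t)$.
  Restricting the retraction from Lemma~\ref{le:split} to $X$, we get
  $\phi\colon X\to T$ with $\phi^*t=x$.

  Now let $\phi\colon X\to T$ satisfy $\phi^*t=0$. Choose a
  monomorphism $\mu\colon X\to J$ with $J$ injective. The pushout of
  $\phi$ and $\mu$ is given by an exact sequence
  \[0\lto X\xto{\ \binom{\phi}{-\mu}\ }T\oplus J
  \xto{\ (\mu'\ \phi')\ }P\lto 0,\]
  and $\mu'$ is a monomorphism because $\mu$ is. The element
  $(t,0)\in H(T\oplus J)$ restricts to $\phi^*t=0$ on $X$, so it comes
  from some $p\in H(P)$. Then $(P,p)$ extends $(T,t)$ via $\mu'$, and
  Lemma~\ref{le:split} gives a retraction $\pi$ of $\mu'$. Therefore
  $\phi=\pi\mu'\phi=\pi\phi'\mu$ factors through $J$.
\end{proof}

\section{Auslander-Reiten duality}

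In this section we apply Proposition~\ref{pr:rep} to obtain the
Auslander-Reiten translate (Theorem~\ref{th:main}).

\subsection*{Extensions and directed unions}

An object $C$ of $\A$ is called \emph{finitely presented} when
$\Hom_\A(C,-)$ commutes with filtered colimits. This hypothesis is used
only through the following standard observation.

\begin{lem}\label{le:union}
  Let $C$ be finitely presented and let $X$ be the directed union of
  subobjects $X_i$. Then the canonical map
  $\varinjlim\Ext^1_\A(C,X_i)\to\Ext^1_\A(C,X)$ is bijective.
\end{lem}
\begin{proof}
  Embed $X$ into an injective object $J$. For each subobject
  $U\subseteq J$ there is an exact sequence
  \[\Hom_\A(C,J)\lto\Hom_\A(C,J/U)\lto\Ext^1_\A(C,U)\lto 0\]
  which is compatible with inclusions of subobjects. We have
  $\varinjlim J/X_i=J/X$, and $\Hom_\A(C,-)$ preserves this colimit.
  Hence the colimit of the sequences for $U=X_i$ is the sequence for
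  $U=X$.
\end{proof}

\subsection*{The Auslander-Reiten translate}

Let $\C$ be a set of objects of $\A$, regarded as a full subcategory.
A \emph{$\C$-module} is an additive functor $\C^\op\to\Ab$, and we
write $\Hom_\C(-,-)$ for the morphisms of $\C$-modules. Exactness and
colimits of $\C$-modules are determined objectwise. The restriction of
$\Ext^1_\A(-,X)$ to $\C$ is denoted by $\Ext^1_\A(\C,X)$.
Theorem~\ref{th:intro} is the case $\C=\{C\}$ of the following result.

\begin{thm}\label{th:main}
  Let $\C$ be a set of finitely presented objects of a Grothendieck
  abelian category $\A$. There is a functor $\tau_\C$ from the category
  of injective $\C$-modules to $\overline\A$, together with an
  isomorphism
  \[\Hom_\C(\Ext^1_\A(\C,X),I)\cong\oHom_\A(X,\tau_\C(I))\]
  that is natural in the object $X$ and the injective $\C$-module $I$.
\end{thm}
\begin{proof}
  Fix $I$ and set
  \[H=\Hom_\C(\Ext^1_\A(\C,-),I).\]
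  This functor is additive and vanishes on injective objects. It is
  half exact, since $\Ext^1_\A(\C,-)$ is half exact and $\Hom_\C(-,I)$
  is exact. It is continuous by Lemma~\ref{le:union}, since
  $\Hom_\C(-,I)$ takes colimits to limits. Thus
  Proposition~\ref{pr:rep} gives $H\cong\oHom_\A(-,T)$, and we put
  $\tau_\C(I)=T$. By Yoneda's lemma in $\overline\A$, there is a unique
  way to define $\tau_\C$ on morphisms such that these isomorphisms are
  natural in $I$.
\end{proof}

\subsection*{Duality modulo projectives}

The proof of the second Auslander-Reiten formula in
\cite[Corollary~1.2 and Theorem~2.15]{Kr2019} refers to the flat
presentation used there. We check that the formula is also available
from our construction. The description of the image below is modelled
on the continuous dual in \cite[Theorem~6.17]{MT2026}.

Let $\uHom_\A(C,Z)$ be the quotient of $\Hom_\A(C,Z)$ by the morphisms
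$\psi$ with $\Ext^1_\A(\psi,-)=0$. Varying $C$ in $\C$ gives a
$\C$-module $\uHom_\A(\C,Z)$.

\begin{cor}
  In the situation of Theorem~\ref{th:main} there is a monomorphism
  \[\alpha\colon\Ext^1_\A(Z,\tau_\C(I))\lto\Hom_\C(\uHom_\A(\C,Z),I)\]
  that is natural in $Z$. Its image consists of those $f$ that satisfy
  $f\circ\uHom_\A(\C,\rho)=0$ for some epimorphism $\rho\colon Y\to Z$.
  In particular, $\alpha$ is bijective if there is an epimorphism
  $\rho\colon Y\to Z$ with $\Ext^1_\A(\rho,-)=0$.
\end{cor}
\begin{proof}
  We keep $H$ and $(T,t)$ from above; thus $t$ is a morphism
  $\Ext^1_\A(\C,T)\to I$. An extension
  $\xi\colon 0\to X\to Y\xto{\rho}Z\to 0$ induces an exact sequence
  \[\uHom_\A(\C,Y)\lto\uHom_\A(\C,Z)\xto{\ \partial_\xi\ }
  \Ext^1_\A(\C,X)\lto\Ext^1_\A(\C,Y).\]
  For $X=T$ we set $\alpha(\xi)=t\partial_\xi$. This is additive in
  $\xi$ and natural in $Z$, and
  $\alpha(\xi)\circ\uHom_\A(\C,\rho)=0$. If $\alpha(\xi)=0$, then $t$
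  extends to an element of $H(Y)$ because $I$ is injective, and $\xi$
  splits by Lemma~\ref{le:split}.

  Conversely, suppose that $f\circ\uHom_\A(\C,\rho)=0$ for an extension
  $\xi$ with arbitrary kernel $X$. The injectivity of $I$ gives
  $x\in H(X)$ with $f=x\partial_\xi$. Write $x=\phi^*t$ with
  $\phi\colon X\to T$. Then $\alpha$ sends the pushout of $\xi$ along
  $\phi$ to $f$.
\end{proof}

\subsection*{An example}

Theorem~\ref{th:main} covers categories that are not locally finitely
presented. Let $\A$ be the category of sheaves of vector spaces over a
field $k$ on a compact connected manifold $M$ of positive dimension.
The constant sheaf $k_M$ is finitely presented, because global sections
on a compact Hausdorff space commute with filtered colimits
\cite[II.4.12]{Go1958}. So the theorem represents the $k$-dual of
$\Ext^1_\A(k_M,-)=H^1(M,-)$ in $\overline\A$.

On the other hand, let $U$ be a non-empty proper open subset of $M$,
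and let $k_U\subseteq k_M$ be the extension by zero of the constant
sheaf on $U$. The image of a morphism $C\to k_U$ is $k_V$ for some open
$V\subseteq U$, and $k_V$ is the directed union of the $k_W$ with $W$
open and $\overline W\subseteq V$. If $C$ is finitely presented, then
$k_V$ equals one of these. Hence $V$ is closed, and therefore empty. It
follows that the finitely presented objects do not generate $\A$.

\end{document}
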